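# A short proof that the Robin gap of a thin double cone is exponentially small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kielty proved that, for a fixed negative Robin parameter, the spectral gap of a double cone tends to zero exponentially fast as its angle shrinks. We give a one-page proof, with the full exponent and in every dimension, using only the divergence theorem and three explicit test functions. A separate short section determines the exact order of the gap and confirms Kielty's conjecture on the sharpness of his estimate.

## 1. Introduction

Fix $n\ge2$ and $\alpha<0$. For $0<\theta<\pi$ let
$$
D=D_\theta=\{(x,y)\in(-1,1)\times\mathbb R^{n-1}:\ |y|<\tan(\theta/2)\,(1-|x|)\}.
$$
Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on $D$ with the boundary condition $\partial_\nu u+\alpha u=0$. The associated quadratic form is
$$
Q(w)=\int_D|\nabla w|^2-|\alpha|\int_{\partial D}w^2,\qquad w\in H^1(D).
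$$

**Theorem 1** (Kielty [5, Theorem 2]). *For each $\epsilon>0$ there is $C>0$ such that, for all sufficiently small $\theta$,*
$$
\lambda_2-\lambda_1\le C\exp\{-4(1-\epsilon)|\alpha|/\theta\}.
$$
*In particular, $\lambda_2-\lambda_1\to0$ as $\theta\to0$.*

For small $\theta$ the domains are convex and have diameter $2$. So the theorem shows that the Robin gap conjecture of Andrews, Clutterbuck and Hauer [2] does not extend to $\alpha<0$.

### Previous work

To my knowledge, Theorem 1 is the best known estimate, and the proof in [5] is the only one in the literature. That proof compares each of $\lambda_1$ and $\lambda_2$, with exponential accuracy, to the first eigenvalue of the infinite cone. Its hard part is the lower bound for $\lambda_1$. This requires deforming a truncated cone into a spherical sector, reducing to a Coulomb problem on an expanding ball, and analysing a transcendental equation in confluent hypergeometric functions. Kielty also conjectured that the estimate fails for $\epsilon=0$.

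In related work, Helffer and Pankrashkin [3] computed the splitting caused by two distant planar corners of fixed angle. Eigenvalue asymptotics for thin infinite cones were found by Khalile and Pankrashkin [4] and by Pankrashkin and Vogel [7].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It bounds the gap directly and needs no lower bound for $\lambda_1$. It uses no model operator, change of variables, special function or eigenfunction decay estimate. The only spectral facts it uses are the variational principle and that $\lambda_1$ is simple with a positive eigenfunction.

The identity in Step 3 is classical. It underlies Agmon's decay estimates [1] and Simon's treatment of double wells [8], and it appears for Robin conditions in [3]. Usually one first proves that the ground state decays, and then estimates the cost of cutting it off. Here we add two instances of the identity, chosen so that the cost of the cutoff cancels pointwise.

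The same argument with a slightly better choice of test functions is sharp up to a constant factor. In Section 3, which is not needed for Theorem 1, we prove the following.

**Theorem 2.** *There are $c,C>0$, depending only on $n$ and $\alpha$, such that for all sufficiently small $\theta$,*
$$
c\,\theta^{-(n+1)}e^{-4|\alpha|/\theta}\le\lambda_2-\lambda_1\le C\,\theta^{-(n+1)}e^{-4|\alpha|/\theta}.
$$
*In particular, the estimate of Theorem 1 fails for $\epsilon=0$.*

## 2. Proof of Theorem 1

Put
$$
k=\frac{|\alpha|}{\sin(\theta/2)},\qquad \tau=\tan(\theta/2),\qquad \Gamma=D\cap\{x=0\}.
$$
As $\theta\to0$ we have $k\to\infty$ and $\tau\to0$. Almost everywhere on $\partial D$, the outer unit normal is
$$
\nu=\big(\sin(\theta/2)\operatorname{sgn}x,\ \cos(\theta/2)\,y/|y|\big).
$$

**Step 1: $\lambda_1\le-k^2$.** Let $\phi=e^{k|x|}$. (On each half of $D$ this is the ground state of the infinite cone [6].) On each half, $\Delta\phi=k^2\phi$. The outward derivative of $\phi$ is $|\alpha|\phi$ on $\partial D$ and $-k$ on $\Gamma$. Green's formula on the two halves gives
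$$
Q(\phi)=-k^2\int_D\phi^2-2k|\Gamma|. \tag{1}
$$
Hence $\lambda_1\le-k^2$.

**Step 2: the energy away from the tips.** The vector field $X=\big(0,\ ky/(1-|x|)\big)$ is Lipschitz away from the tips $(\pm1,0)$. It satisfies
$$
X\cdot\nu=|\alpha|\ \text{ on }\partial D,\qquad |X|\le k\tau,\qquad \operatorname{div}X=\frac{(n-1)k}{1-|x|}.
$$
If $w\in H^1(D)$ vanishes near the tips, the divergence theorem gives
$$
|\alpha|\int_{\partial D}w^2=\int_D\big(2wX\cdot\nabla w+w^2\operatorname{div}X\big)
\le\int_D|\nabla w|^2+\int_D\big(|X|^2+\operatorname{div}X\big)w^2 .
$$
Together with Step 1, this yields
$$
Q(w)-\lambda_1\int_Dw^2\ge\int_DVw^2,\qquad V(x):=k^2(1-\tau^2)-\frac{(n-1)k}{1-|x|}. \tag{2}
$$

**Step 3: an inequality for the gap.** Let $u$ be a positive eigenfunction for $\lambda_1$. It is even in $x$, because $\lambda_1$ is simple. For a Lipschitz function $h=h(x)$ we have $|\nabla(hu)|^2=\nabla u\cdot\nabla(h^2u)+h'^2u^2$. So testing the eigenvalue equation with $h^2u$ gives
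$$
Q(hu)-\lambda_1\int_Dh^2u^2=\int_Dh'^2u^2 .
$$
Let $f(x)$ and $g(x)$ be Lipschitz, with $f$ odd and $g$ vanishing near $\pm1$. Then $fu$ is orthogonal to $u$, and (2) applies to $gu$. Therefore
$$
(\lambda_2-\lambda_1)\int_Df^2u^2\le\int_Df'^2u^2
\qquad\text{and}\qquad
0\le\int_D\big(g'^2-Vg^2\big)u^2 .
$$
Adding these inequalities,
$$
(\lambda_2-\lambda_1)\int_Df^2u^2\le\int_D\big(f'^2+g'^2-Vg^2\big)u^2. \tag{3}
$$

**Step 4: the choice of $f$ and $g$.** We may assume $\epsilon<1$. Fix $\ell\in(0,1)$ with $\ell^2>1-\epsilon$, and put $b=\ell k$. As $\theta\to0$, $V/k^2\to1$ uniformly on $[-\ell,\ell]$. So for small $\theta$ we have $V\ge b^2$ on this interval, and also $b\ell>1$.

Put $A=\sinh(b\ell-1)$. Define an odd function $f$ and an even function $g$ by the following table. Both are Lipschitz.

| range | $f$ | $g$ | $f'^2+g'^2-b^2g^2$ |
|---|---|---|---|
| $0\le x\le 1/b$ | $bx$ | $1$ | $0$ |
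| $1/b<x<\ell$ | $1$ | $A^{-1}\sinh\big(b(\ell-x)\big)$ | $b^2/A^2$ |
| $\ell\le x\le1$ | $1$ | $0$ | $0$ |

Since $V\ge b^2$ wherever $g\neq0$, the last column shows that $f'^2+g'^2-Vg^2\le(b/A)^2f^2$ almost everywhere. By (3),
$$
\lambda_2-\lambda_1\le\frac{b^2}{A^2}\le\frac{k^2}{\sinh^2(\ell^2k-1)}\le Ce^{-2(1-\epsilon)k}
$$
for small $\theta$, because $\ell^2>1-\epsilon$. Since $k\ge2|\alpha|/\theta$, Theorem 1 follows. $\qquad\blacksquare$

## 3. The exact order: proof of Theorem 2

We have $k=2|\alpha|/\theta+O(\theta)$. It therefore suffices to bound the gap above and below by constant multiples of $k^{n+1}e^{-2k}$. Throughout, $\theta$ is small, and we use that $\tau=O(1/k)$.

### Upper bound

We repeat Step 4 with $bx$ replaced by the Agmon distance. Write
$$
V=\beta^2\Big(1-\frac{\delta}{1-|x|}\Big),\qquad \beta=k\sqrt{1-\tau^2},\qquad \delta=\frac{(n-1)k}{\beta^2},
$$
and set
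$$
\sigma(x)=\int_0^x\sqrt{\max(V(s),0)}\,ds,\qquad S=\sigma(1).
$$
Here $\beta=k+O(k^{-1})$ and $\beta\delta=n-1+O(k^{-2})$. Since $\sqrt{1-z}\ge1-z/2-z^2/2$ for $0\le z\le1$,
$$
S=\beta\int_\delta^1\sqrt{1-\delta/t}\,dt
\ge\beta\Big(1-\frac\delta2\log\frac1\delta-\frac{3\delta}2\Big)
=k-\frac{n-1}2\log k+O(1).
$$
In particular $S>1$. Take
$$
f=\operatorname{sgn}(x)\min(|\sigma|,1),\qquad
g=\min\Big(1,\ \frac{\sinh(S-|\sigma|)}{\sinh(S-1)}\Big).
$$
Then $f$ is odd and $g$ vanishes for $|x|\ge1-\delta$.

Where $1<|\sigma|<S$, we have $f^2=1$ and $f'^2+g'^2-Vg^2=V/\sinh^2(S-1)$. Almost everywhere else, $f'^2+g'^2-Vg^2=0$. As $V\le k^2$, inequality (3) gives
$$
\lambda_2-\lambda_1\le\frac{k^2}{\sinh^2(S-1)}\le Ck^{n+1}e^{-2k}.
$$

### Lower bound

Let $\rho(x)=(1-x)^{n-1}e^{2kx}$. Then
$$
\int_D\phi^2=2|\Gamma|\int_0^1\rho\,dx\le2|\Gamma|\,e^{2k}\,\frac{(n-1)!}{(2k)^n},
$$
so (1) gives
$$
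\lambda_1\le-k^2-\frac{2^n}{(n-1)!}\,k^{n+1}e^{-2k}.
$$
It remains to prove that $\lambda_2\ge-k^2$ for small $\theta$.

As in [5], we factor out $\phi$. For $v\in H^1(D)$ we have $|\nabla(\phi v)|^2=\phi^2|\nabla v|^2+\nabla\phi\cdot\nabla(\phi v^2)$. Green's formula, used as in Step 1, gives
$$
Q(\phi v)+k^2\int_D\phi^2v^2=\int_D\phi^2|\nabla v|^2-2k\int_\Gamma v^2. \tag{4}
$$
Let $\bar v$ be the mean of $v$ over $\Gamma$, and let $D_+=D\cap\{x>0\}$. We claim that for small $\theta$,
$$
k\int_\Gamma(v-\bar v)^2\le\int_{D_+}\phi^2|\nabla v|^2\qquad\text{for all }v\in H^1(D). \tag{5}
$$
Adding (5) to its mirror image shows that (4) is nonnegative on the codimension-one subspace $\{\bar v=0\}$. The min–max principle then gives $\lambda_2\ge-k^2$.

To prove (5), we may assume by density that $v$ is smooth up to the boundary. First, for $h\in C^1[0,1]$,
$$
\begin{aligned}
h(0)^2=-\int_0^1\big((1-x)\rho h^2\big)'\,dx
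&=\int_0^1\rho\,\big[nh^2-(1-x)(2kh^2+2hh')\big]\,dx\\
&\le\int_0^1\rho\,\Big[nh^2+\frac{h'^2}{2k}\Big]\,dx,
\end{aligned} \tag{6}
$$
because $2kh^2+2hh'\ge-h'^2/(2k)$.

Identify $\Gamma$ with the ball $\{|\eta|<\tau\}\subset\mathbb R^{n-1}$, and use the coordinates $y=(1-x)\eta$ on $D_+$, as in [7]. Put
$$
U(x,\eta)=v\big(x,(1-x)\eta\big),\qquad E(x)=\int_\Gamma|\nabla v|^2\big(x,(1-x)\eta\big)\,d\eta .
$$
Then
$$
\int_{D_+}\phi^2|\nabla v|^2=\int_0^1\rho E\,dx,\qquad U_x^2\le(1+\tau^2)|\nabla v|^2,\qquad|\nabla_\eta U|\le|\nabla v|.
$$
Let $W(x,\cdot)$ be $U(x,\cdot)$ minus its mean over $\Gamma$. Subtracting the mean does not increase the $L^2(\Gamma)$ norm, and Poincaré's inequality applies to $W(x,\cdot)$. So
$$
\int_\Gamma W_x^2\,d\eta\le(1+\tau^2)E(x),\qquad\int_\Gamma W^2\,d\eta\le P\tau^2E(x),
$$
where $P$ is the Poincaré constant of the unit ball of $\mathbb R^{n-1}$.

Apply (6) to $h=W(\cdot,\eta)$ and integrate over $\eta$. This gives
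$$
2k\int_\Gamma(v-\bar v)^2\le\big(1+\tau^2+2nPk\tau^2\big)\int_{D_+}\phi^2|\nabla v|^2 .
$$
The factor in parentheses tends to $1$ as $\theta\to0$, so it is eventually at most $2$. This proves (5), and with it Theorem 2. $\qquad\blacksquare$

**Remark.** We have shown that $\lambda_1\le-k^2\le\lambda_2$ for small $\theta$. Hence both eigenvalues equal
$$
-\frac{\alpha^2}{\sin^2(\theta/2)}+O\big(\theta^{-(n+1)}e^{-4|\alpha|/\theta}\big).
$$
This also recovers and sharpens the asymptotics for the individual eigenvalues stated in [5, §2].
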